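\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline\lambda}
\newcommand{\Ch}{\widehat C^{t,h}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\trace}{trace}
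\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\BIAS}{BIAS}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the optimal detection rate\\ for rank tests under noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuous martingale with spot covariance matrix $\Sigma(t)$ is observed
under noise. Rei\ss\ and Winkelmann (2026) test $\rank(\Sigma(t))\le r$ against
$\lambda_{r+1}(\Sigma(t))\ge v_n$ and identify the minimax rate
$v_n\sim(\ul_r^{-1/(\beta+1)}n^{-\beta/(\beta+1)})\wedge n^{-\beta/(\beta+2)}$
for H\"older regularity $\beta$ and spectral gap $\ul_r\ge0$. We give a short
proof for the same test statistic and the same hypotheses. The level follows
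from Anderson's inequality, the power from Bessel's inequality for disjoint
bump functions, and the lower bound from shifting a uniform prior. All three
bounds are explicit and non-asymptotic. The power bound no longer loses a
factor of the size of the frequency mixing parameter. We also correct a
constant in the original critical value and close a gap in the original proof
of the lower bound.
\end{abstract}

\section{Introduction}

The rank of a covariance matrix counts the factors that drive a random vector.
When the covariance varies in time, testing the rank becomes a nonparametric
problem, because an average of matrices of rank $r$ with moving eigenspaces
can have full rank. For high-frequency data, consistent tests of the maximal
rank are due to \citet{JP13} and, in the presence of noise, to \citet{FP17}.
\citet{RW23} find the minimax detection rate for noiseless data, and
\citet{Steck26} extends their tests to processes with drift.

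We work in the noisy model of \citet{RW26}, cited below as RW. One observes
\begin{equation}\label{EqY}
dY(s)=X(s)\,ds+\eta n^{-1/2}dW(s),\qquad
X(s)=X(0)+\int_0^s\Sigma(u)^{1/2}dB(u),\qquad s\in[0,1].
\end{equation}
Here $B$ and $W$ are $d$-dimensional Brownian motions, $B$, $W$ and $X(0)$ are
independent, and $\eta>0$. The unknown function $\Sigma$ is deterministic,
integrable and positive semi-definite. Under the null hypothesis it has rank at
most $r$ on a block $[t,t+h]$, is $\beta$-H\"older with constant $L$, and
satisfies $\lambda_r(\Sigma(s))\ge\ul_r\ge0$. The alternative only asks for a
lower bound on $\lambda_{r+1}(\Sigma(s))$ on the block. The main theorem of RW
says that the smallest detectable size of this eigenvalue is
\begin{equation}\label{Eqvn}
v_n=\big((L^2/\ul_r)^{1/(\beta+1)}n^{-\beta/(\beta+1)}\big)\wedge
\big(L^{2/(\beta+2)}n^{-\beta/(\beta+2)}\big).
\end{equation}
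It has three parts. A test based on the $(r+1)$st eigenvalue of a spectral
covariance estimator has non-asymptotic level $\alpha$ (RW, Thm.~3.4). This
test is consistent at rate $v_n$ (RW, Thm.~4.2 and Cor.~4.3). For $r\ge1$ no
test has a faster rate (RW, Thm.~6.1).

The proof in RW is the only one we know. For the level it combines a
perturbation bound from \citet{RW23}, Lieb's theorem on Hilbert spaces and
stochastic calculus for matrix martingales. For the power it uses joint
eigenvalue densities, a net on the Grassmannian and weak compactness in $L^1$.
For the lower bound it compares covariance operators of bridge processes.

We replace each part by one direct argument. Under the null hypothesis we
project onto the kernel of the single matrix $\Sigma(t)$. The projected
spectral statistics have a smaller joint covariance than a sequence of
independent isotropic vectors, so the inequality of \citet{And55} removes their
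dependence. Under the alternative we show that the estimator dominates a sum of
outer products of \emph{independent} Gaussian vectors, obtained from bump
functions with disjoint supports. It then remains to bound the distance of one
Gaussian vector from the span of $r$ others. For the lower bound we put a
uniform prior on a scalar parameter of the null hypothesis, and a small shift
of this parameter absorbs the additional Brownian motion of the alternative.

The conclusions are slightly stronger than those of RW. In particular, their
power bound loses a factor $M$, the frequency mixing parameter, which they can
remove only in special cases (RW, Rem.~A.13). We remove it in general. Two
points of RW need correction. The critical value printed in their Theorem~3.4
is too small by a constant factor for large $M$, so we prove that theorem with
this constant corrected (Remark~\ref{RemConst}). Moreover, the two covariance
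functions in their lower bound can be told apart when the spectral gap is fixed
and positive (Remark~\ref{RemPair}). Neither point changes the rate
\eqref{Eqvn}. Their general matrix deviation inequality and central limit
theorem (RW, Thms.~3.2 and~2.1) are not needed here and are not reproved.

The test statistic and the rate are due to RW, and the spectral statistics go
back to \citet{BHMR14}. Our bump statistics are a form of pre-averaging
\citep{JLMPV09}. Bounding a least singular value by distances to spans is a
standard device, see \citet{RV08}. The concavity of the remaining trace and
rank-one matrices with a moving eigenvector both appear in \citet{RW23}, and
testing two mixtures is Le Cam's method \citep[Ch.~2]{Tsy09}.

Section~\ref{SecBasic} fixes the notation and states the classical inequalities
that we use. Section~\ref{SecNull} treats the level and Section~\ref{SecPower}
the power. Section~\ref{SecGlobal} draws the consequence for the global test,
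and Section~\ref{SecLB} gives the lower bound. The Appendix contains the
remaining proofs.

\section{Setting and basic tools}\label{SecBasic}

Throughout, $d$, $r\in\{0,\dots,d-1\}$, $\beta\in(0,1]$ and $\eta$ are fixed.
We write $a\lesssim a'$ for $a\le Ca'$ with a constant $C$, and $a\sim a'$ if
also $a'\lesssim a$. For vectors we put $v^{\otimes2}=vv^\top$. For matrices,
$\norm{A}$ is the spectral norm and $\norm{A}_{HS}$ the Hilbert--Schmidt norm.
Symmetric matrices carry the positive semi-definite order, their eigenvalues
are $\lambda_{\max}=\lambda_1\ge\lambda_2\ge\cdots$, and
$\trace_{>r}(A)=\sum_{i>r}\lambda_i(A)$. The ball $C^\beta(I,L)$ consists of
all $\Sigma$ with $\norm{\Sigma(s)-\Sigma(u)}\le L\abs{s-u}^\beta$ for
$s,u\in I$.

Fix a block $I_{t,h}=[t,t+h]\subseteq[0,1]$. If $\psi$ is Lipschitz on
$I_{t,h}$ and vanishes at both endpoints, partial integration gives
\begin{equation}\label{EqSpsi}
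S_\psi:=\int_{I_{t,h}}\psi'\,dY
=-\int_{I_{t,h}}\psi\,\Sigma^{1/2}dB+\eta n^{-1/2}\int_{I_{t,h}}\psi'\,dW .
\end{equation}
The functions $\Phi_j(s)=\sqrt{2/h}\,\sin(j\pi(s-t)/h)$, $j\ge1$, form an
orthonormal basis of $L^2(I_{t,h})$. Their derivatives are orthogonal, and
\[
\eta^2n^{-1}\norm{\Phi_j'}_{L^2}^2=j^2\eps_{n,h}^2,\qquad
\eps_{n,h}:=\pi\eta h^{-1}n^{-1/2}.
\]
For $M\ge1$ and $S_j:=S_{\Phi_j}$, the estimator of RW is
\[
\Ch=\sum_{j\ge1}w_jS_j^{\otimes2},\qquad w_j=c_wM^{-1}(1+j^2/M^2)^{-2},
\]
where $c_w$ is chosen so that $\sum_jw_j=1$. We put $B_w=\sum_jj^2w_j$ and
study the tests
\[
\phi_\kappa={\bf 1}\big(\lambda_{r+1}(\Ch)>\kappa\big).
\]

\begin{lemma}\label{LemW}
For $M\ge1$ we have $1\le c_w\le4$, $w_j\le4/M$, $j^2w_j\le M$ and
$B_w\le2\pi M^2$. As $M\to\infty$, we have $M^{-2}B_w\to1$ and
$M^{-3}\sum_jj^4w_j^2\to1/(2\pi)$.
\end{lemma}

\begin{proof}
See Appendix~\ref{AppW}.
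\end{proof}

We use three classical inequalities. The first is due to \citet{And55}. If
$\Gamma$ and $\Gamma'$ are centred Gaussian vectors in $\R^p$ and
$\mathcal K\subseteq\R^p$ is closed, convex and symmetric about the origin,
then
\begin{equation}\label{EqAnd}
\Cov(\Gamma)\le\Cov(\Gamma')\quad\Longrightarrow\quad
\PP(\Gamma\notin\mathcal K)\le\PP(\Gamma'\notin\mathcal K).
\end{equation}
The second is the Chevet--Gordon bound combined with Gaussian concentration
\citep[Props.~10.1 and~10.3]{HMT11}. If $Z\in\R^{q\times J}$ has independent
$N(0,1)$ entries and $D\in\R^{J\times J}$ is deterministic, then
\begin{equation}\label{EqGordon}
\PP\big(\norm{ZD}>\norm{D}_{HS}+(\sqrt q+x)\norm{D}\big)\le e^{-x^2/2},
\qquad x\ge0.
\end{equation}
The third is the minimum principle of \citet{Fan49}. For a positive
semi-definite $A\in\R^{d\times d}$,
\begin{equation}\label{EqFan}
\trace_{>r}(A)=\min\{\trace(QA)\,|\,Q\text{ an orthogonal projection, }
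\rank(Q)\ge d-r\}.
\end{equation}
In particular, $\trace_{>r}$ is monotone and superadditive on such matrices.

\section{The local test under the null hypothesis}\label{SecNull}

\begin{definition}
For an interval $I$, $L>0$ and $\ul_r\ge0$, let
$\HH_0(I)=\HH_0(I,\beta,L,\ul_r)$ be the set of all $\Sigma\in C^\beta(I,L)$
with $\rank(\Sigma(s))\le r$ and $\lambda_r(\Sigma(s))\ge\ul_r$ for all
$s\in I$. For $r=0$ the last condition is void.
\end{definition}

The effect of the moving eigenspaces is measured by
\[
b(h):=\frac{L^2h^{2\beta}}{\ul_r\vee Lh^\beta}
=(Lh^\beta)\wedge\frac{L^2h^{2\beta}}{\ul_r}.
\]
The next result bounds the test statistic by one random variable whose law is
known. All critical values are derived from it.

\begin{theorem}\label{ThmDom}
Let $\zeta_j\sim N(0,I_{d-r})$, $j\ge1$, be independent and put
\[
\Lambda=\lambda_{\max}\Big(\sum_{j\ge1}s_j\zeta_j^{\otimes2}\Big),\qquad
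s_j=w_j\big(b(h)+j^2\eps_{n,h}^2\big).
\]
Then $\PP_\Sigma(\phi_\kappa=1)\le\PP(\Lambda>\kappa)$ for all
$\Sigma\in\HH_0(I_{t,h})$ and $\kappa\ge0$.
\end{theorem}

\begin{proof}
Let $v$ be a unit vector in the kernel of $\Sigma(t)$ and let $s\in I_{t,h}$.
Then
\[
\scapro{\Sigma(s)v}{v}\le\norm{\Sigma(s)v}
=\norm{(\Sigma(s)-\Sigma(t))v}\le Lh^\beta .
\]
Every non-zero eigenvalue of $\Sigma(s)$ is at least $\ul_r$, so
$\ul_r\Sigma(s)\le\Sigma(s)^2$. This gives in addition
$\ul_r\scapro{\Sigma(s)v}{v}\le\norm{\Sigma(s)v}^2\le L^2h^{2\beta}$. Choose
$V\in\R^{d\times(d-r)}$ with orthonormal columns in the kernel of $\Sigma(t)$.
We have shown that
\begin{equation}\label{EqBias}
V^\top\Sigma(s)V\le b(h)I_{d-r},\qquad s\in I_{t,h}.
\end{equation}

For $u_1,\dots,u_J\in\R^{d-r}$ put $u(s)=\sum_{j\le J}\Phi_j(s)u_j$. By
\eqref{EqSpsi}, \eqref{EqBias} and orthogonality,
\begin{align*}
\Var\Big(\sum_{j\le J}\scapro{V^\top S_j}{u_j}\Big)
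&=\int_{I_{t,h}}\Big(\scapro{V^\top\Sigma(s)Vu(s)}{u(s)}
+\frac{\eta^2}{n}\norm{u'(s)}^2\Big)ds\\
&\le\sum_{j\le J}\big(b(h)+j^2\eps_{n,h}^2\big)\norm{u_j}^2 .
\end{align*}
Hence the covariance of $(w_j^{1/2}V^\top S_j)_{j\le J}$ is at most that of
$(s_j^{1/2}\zeta_j)_{j\le J}$. The set of all $(x_j)_{j\le J}$ with
$\lambda_{\max}(\sum_{j\le J}x_j^{\otimes2})\le\kappa$ is a ball for the
spectral norm of the matrix with columns $x_j$, so \eqref{EqAnd} applies to it.
Letting $J\uparrow\infty$ gives
\[
\PP_\Sigma\big(\lambda_{\max}(V^\top\Ch V)>\kappa\big)\le\PP(\Lambda>\kappa).
\]
Finally, $\lambda_{r+1}(\Ch)\le\lambda_{\max}(V^\top\Ch V)$ by the min-max
principle.
\end{proof}

Thus the $(1-\alpha)$-quantile of $\Lambda$, which can be simulated, is a valid
critical value for every $n$, $h$ and $M$. Here is an explicit one.

\begin{corollary}\label{CorLevel}
For $\alpha\in(0,1)$ and $M\ge1$ put
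\begin{equation}\label{Eqkappa}
\kappa_\alpha=2\big(b(h)+B_w\eps_{n,h}^2\big)
+4\big(4b(h)+M^2\eps_{n,h}^2\big)\frac{d-r+2\log(1/\alpha)}{M}.
\end{equation}
Then $\sup_{\Sigma\in\HH_0(I_{t,h})}\PP_\Sigma(\phi_{\kappa_\alpha}=1)\le\alpha$.
\end{corollary}

\begin{proof}
Apply \eqref{EqGordon} with $Z=(\zeta_1,\dots,\zeta_J)$ and
$D=\diag(s_1^{1/2},\dots,s_J^{1/2})$, and let $J\uparrow\infty$. With
probability at least $1-\alpha$,
\[
\Lambda^{1/2}\le\Big(\sum_js_j\Big)^{1/2}
+\Big(\sqrt{d-r}+\sqrt{2\log(1/\alpha)}\Big)\max_js_j^{1/2}.
\]
We have $\sum_js_j=b(h)+B_w\eps_{n,h}^2$, and Lemma~\ref{LemW} gives
$s_j\le(4b(h)+M^2\eps_{n,h}^2)/M$. Now use
$(x+y+z)^2\le2x^2+4y^2+4z^2$ and Theorem~\ref{ThmDom}.
\end{proof}

\begin{remark}\label{RemConst}
Theorem~3.4 of RW has the critical value
\[
\kappa_{\alpha,0}=\Big(4\BIAS+\frac{M^2}2\eps_{n,h}^2\Big)
\Big(1+\log(4(d-r))\Big(\frac{6d}M\vee\sqrt{\frac{6d}M}\Big)
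+\frac{21\log(2/\alpha)}M\Big),
\]
where $\BIAS=(2Lh^\beta)\wedge((r+4)L^2h^{2\beta}/\ul_r)\ge b(h)$. Since
$3\log4>4$, a termwise comparison gives
\[
\kappa_\alpha\le\kappa_{\alpha,0}+(2B_w-M^2/2)\,\eps_{n,h}^2 .
\]
So Corollary~\ref{CorLevel} implies their theorem once the leading noise term
$M^2\eps_{n,h}^2/2$ is replaced by $2B_w\eps_{n,h}^2$. This term does have to
be enlarged. Take $\Sigma\equiv0$ and $\ul_r=0$, fix $n,h,L$ and let
$M\to\infty$. By Lemma~\ref{LemW} and Chebyshev's inequality,
$\Ch/(M^2\eps_{n,h}^2)\to I_d$ in probability, whereas
$\kappa_{\alpha,0}/(M^2\eps_{n,h}^2)\to1/2$. The test with critical value
$\kappa_{\alpha,0}$ then rejects with probability tending to one. The slip is
the bound $B_w\le M^2/8$ in the proof of their Proposition~A.7.
\end{remark}

The asymptotic critical values of RW (Thm.~3.6) also follow, under a weaker
condition than their $b(h)\lesssim\eps_{n,h}^2$. Let $G$ be a GOE matrix of
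size $d-r$. That is, $G$ is symmetric with independent centred Gaussian entries
of variance $2$ on the diagonal and $1$ above it. Put
$\Lambda_M=\lambda_{\max}(\sum_jj^2w_j\zeta_j^{\otimes2})$ and write
$q_{1-\alpha}(\cdot)$ for the $(1-\alpha)$-quantile.

\begin{corollary}\label{CorGOE}
Let $M\to\infty$ with $b(h)=o(M^{3/2}\eps_{n,h}^2)$. Then
$\limsup\,\sup_{\Sigma\in\HH_0(I_{t,h})}\PP_\Sigma(\phi_\kappa=1)\le\alpha$
holds for both
\[
\kappa=\big(B_w+(2\pi)^{-1/2}M^{3/2}q_{1-\alpha}(\lambda_{\max}(G))\big)
\eps_{n,h}^2
\qquad\text{and}\qquad
\kappa=q_{1-\alpha}(\Lambda_M)\,\eps_{n,h}^2 .
\]
\end{corollary}

\begin{proof}
The matrices $\zeta_j^{\otimes2}-I_{d-r}$ are i.i.d.\ and centred, with the
same covariance as $G$. By Lemma~\ref{LemW},
$\max_j(j^2w_j)^2/\sum_j(j^2w_j)^2\to0$, so Lindeberg's theorem gives
\[
\sqrt{2\pi}\,M^{-3/2}(\Lambda_M-B_w)\xrightarrow{d}\lambda_{\max}(G).
\]
The limit has a continuous and strictly increasing distribution function, so
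the quantiles converge too. Moreover,
$0\le\Lambda-\eps_{n,h}^2\Lambda_M\le b(h)\sum_jw_j\norm{\zeta_j}^2$, and the
right-hand side has mean $(d-r)b(h)=o(M^{3/2}\eps_{n,h}^2)$. Slutsky's lemma
gives $\PP(\Lambda>\kappa)\to\alpha$ in both cases, and Theorem~\ref{ThmDom}
concludes.
\end{proof}

\section{Power and detection rate}\label{SecPower}

\begin{definition}
For $\ul_{r+1}>0$, let $\HH_1(I,\ul_{r+1})$ be the set of all $\Sigma$ with
$\lambda_{r+1}(\Sigma(s))\ge\ul_{r+1}$ for all $s\in I$. No regularity beyond
integrability is assumed.
\end{definition}

\begin{theorem}\label{ThmPower}
Let $M\ge r+1$ and $m=\lfloor M/(r+1)\rfloor$. For all $\kappa>0$ and
$\Sigma\in\HH_1(I_{t,h},\ul_{r+1})$,
\[
\PP_\Sigma(\phi_\kappa=0)\le
\Big(\frac{49\,(d-r)(r+1)^4\,\kappa}{\ul_{r+1}}\Big)^{m/2}.
\]
In particular, $\inf_{\Sigma\in\HH_1(I_{t,h},R\kappa)}
\PP_\Sigma(\phi_\kappa=1)\to1$ as $R\to\infty$, uniformly in $n$, $h$, $\kappa$
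and $M\ge r+1$.
\end{theorem}

\begin{proof}
See Appendix~\ref{AppPower}.
\end{proof}

This contains Theorem~4.2 of RW, which concerns the smaller alternative
$\HH_1(I_{t,h},RM\kappa)$. To minimise the critical value we balance bias and
noise. The equation $nh^2b(h)=1$ has the unique solution
\begin{equation}\label{Eqhn}
h_n^*=(L^2n/\ul_r)^{-1/(2\beta+2)}\vee(Ln)^{-1/(\beta+2)},
\qquad\text{and}\qquad b(h_n^*)=\frac1{n(h_n^*)^2}=v_n
\end{equation}
with $v_n$ from \eqref{Eqvn}. For $\ul_r=0$ the terms containing $\ul_r$ are
dropped from both formulas.

\begin{corollary}\label{CorRate}
Fix $\alpha\in(0,1)$ and $M\ge r+1$, and let $h\sim h_n^*$. The test
$\phi_{\kappa_\alpha}$ has level $\alpha$ on $\HH_0(I_{t,h},\beta,L,\ul_r)$,
and for every sequence $R_n\to\infty$
\[
\lim_{n\to\infty}\ \inf_{\Sigma\in\HH_1(I_{t,h},R_nv_n)}
\PP_\Sigma(\phi_{\kappa_\alpha}=1)=1 .
\]
The parameters $L$ and $\ul_r$ may depend on $n$ in any way.
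\end{corollary}

\begin{proof}
By \eqref{Eqhn} we have $b(h)\sim\eps_{n,h}^2\sim v_n$, with constants that do
not depend on $L$ or $\ul_r$. Hence $\kappa_\alpha\sim v_n$. Apply
Corollary~\ref{CorLevel} and Theorem~\ref{ThmPower}.
\end{proof}

\begin{remark}
The power statement holds for every critical value of order $v_n$, including
$\kappa_{\alpha,0}$. If only the rate is of interest, even \eqref{EqAnd} and
\eqref{EqGordon} can be avoided. By \eqref{EqBias} and Markov's inequality for
$\trace(V^\top\Ch V)$, the critical value
$(d-r)(b(h)+B_w\eps_{n,h}^2)/\alpha$ has level $\alpha$.
\end{remark}

\section{The global test}\label{SecGlobal}

Let $h^{-1}\in\N$. Following RW, we test on all blocks at level $\alpha h$ and
put
\[
\phi^g=\max_{0\le k<h^{-1}}
{\bf 1}\big(\lambda_{r+1}(\widehat C^{kh,h})>\kappa_{\alpha h}\big).
\]

\begin{proposition}\label{PropGlobal}
The test $\phi^g$ has level $\alpha$ on $\HH_0([0,1])$. Fix $\alpha$, $L$ and
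$\ul_r$, and let $R_n\to\infty$. Then $\phi^g$ is uniformly consistent over
$\bigcup_k\HH_1(I_{kh,h},R_nv_n^g)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $M\ge r+1$ is fixed, $h\sim h_n^*$ and $v_n^g=v_n\log n$;
\item[(b)] $M\sim\log n$, $h\sim h_N^*$ and $v_n^g=v_N$, where
$N=n/(\log n)^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The level follows from Corollary~\ref{CorLevel} and a union bound. In both
cases $\log(1/h)\lesssim\log n$, so \eqref{Eqkappa} and Lemma~\ref{LemW} give
\[
\kappa_{\alpha h}\lesssim\big(b(h)+M^2\eps_{n,h}^2\big)(1+M^{-1}\log n)
\lesssim v_n^g .
\]
Apply Theorem~\ref{ThmPower} on a block where the alternative holds.
\end{proof}

Case (a) is the global rate of RW (Prop.~5.2). The tuning in case (b) is
suggested in their Remark~5.3, where the lost factor $M$ restricts it to
special cases.

\section{Optimality of the rate}\label{SecLB}

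\begin{theorem}\label{ThmLB}
Let $r\ge1$, $t\in[0,1)$, $0<h\le h_n^*\wedge(1-t)$ and $0<\delta\le1/2$. Every
test $\phi$ based on the observation \eqref{EqY} satisfies
\[
\sup_{\Sigma\in\HH_0([0,1],\beta,L,\ul_r)}\E_\Sigma[\phi]
+\sup_{\Sigma\in\HH_1(I_{t,h},\delta^2v_n/6)\cap C^\beta([0,1],L)}
\E_\Sigma[1-\phi]\ \ge\ 1-(2+4/\eta)\sqrt\delta .
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{AppLB}.
\end{proof}

Given $\alpha'\in(0,1)$, choose $\sqrt\delta=(1-\alpha')/(2+4/\eta)$ and
$c_{\alpha'}=\delta^2/6$. At separation $c_{\alpha'}v_n$ the two error
probabilities then add up to at least $\alpha'$, for every $n$ and every
$h\le h_n^*$. This contains Theorem~6.1 of RW, which is asymptotic and requires
$h\le c_{\alpha'}^{1/(2\beta)}h_n^*$. Together with Corollary~\ref{CorRate} it
shows that $v_n$ is the minimax detection rate.

\begin{remark}\label{RemPair}
Our proof uses a mixture of null hypotheses. The proof in RW (App.~A.5) uses,
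for $d=2$ and $r=1$, the single pair
\[
\Sigma_0=\ul_r\begin{pmatrix}1&\theta\\ \theta&\theta^2\end{pmatrix},\qquad
\Sigma_1=\ul_r\begin{pmatrix}1&0\\0&\theta^2\end{pmatrix}.
\]
Here $\theta$ is a Lipschitz function supported in a window of length $4h$ at
$t\in(0,1)$. For fixed $L$ and $\ul_r>0$ one has $n^{-1}\sim h^{2\beta+2}$,
$\norm{\theta}_{L^2}^2\sim h^{2\beta+1}$ and
$\norm{\theta'}_{L^2}^2\sim h^{2\beta-1}$. This pair can be distinguished. Fix
a smooth $\psi$ that vanishes at $0$ and $1$ and equals one near $t$, and
consider the centred Gaussian statistic
$\int_0^1\psi'\,dY_2-\int_0^1\theta'\,dY_1$. Under $\Sigma_0$ we have
$dX_2=\theta\,dX_1$, so for small $h$ only the noise remains. The variance is
then of order $n^{-1}(1+h^{2\beta-1})=o(h^{2\beta+1})$. Under $\Sigma_1$ it is
at least $2\ul_r\norm{\theta}_{L^2}^2\sim h^{2\beta+1}$. Thresholding the
absolute value thus gives a consistent test. The step that fails in RW is the
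reduction to a bridge process. The bridge is not independent of the values of
$X$ at the ends of the window, and their joint law depends on the hypothesis.
\end{remark}

\appendix
\section{Remaining proofs}

\subsection{The weights}\label{AppW}

\begin{proof}[Proof of Lemma~\ref{LemW}]
Put $x_j=j/M$. Comparing $c_w^{-1}=M^{-1}\sum_j(1+x_j^2)^{-2}$ with
$\int_0^\infty(1+x^2)^{-2}dx=\pi/4$ gives $\pi/4-1/M\le c_w^{-1}\le\pi/4$. So
$c_w\ge1$ always, and $c_w\le4$ for $M\ge2$. For $1\le M\le2$ the first summand
$M^3/(1+M^2)^2$ is already at least $1/4$, because
$4M^3-(1+M^2)^2=(M-1)(1+M+3M^2-M^3)\ge0$. It follows that $w_j\le4/M$, that
$j^2w_j=c_wMx_j^2(1+x_j^2)^{-2}\le M$, and that
$B_w\le4M\sum_j(1+x_j^2)^{-1}\le2\pi M^2$. The two limits follow from
$c_w\to4/\pi$ and the convergence of Riemann sums to
$\int_0^\infty x^2(1+x^2)^{-2}dx=\pi/4$ and
$\int_0^\infty x^4(1+x^2)^{-4}dx=\pi/32$.
\end{proof}

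\subsection{Proof of the power bound}\label{AppPower}

The weights $w_j$ are, up to a constant, the inverse squared eigenvalues of the
differential operator $1-(h/(\pi M))^2\,d^2/ds^2$ in the basis $(\Phi_j)$. This
operator preserves supports, which lets us pass from frequencies to disjoint
time intervals.

\begin{lemma}\label{LemBump}
Let $K\le M$ be a positive integer. There are $\psi_1,\dots,\psi_K\in
C^1(I_{t,h})$ with $\norm{\psi_k}_{L^2}=1$, vanishing at the endpoints, such
that the vectors $T_k:=S_{\psi_k}$ are independent and, almost surely,
\[
\Ch\ge\frac1{9M}\sum_{k=1}^KT_k^{\otimes2}.
\]
\end{lemma}

\begin{proof}
Divide $I_{t,h}$ into $K$ intervals $I_k$ of length $h/K$. With
$a^2=2K/(3h)$ and $\gamma(s)=\cos(2\pi K(s-t)/h)$ put
\[
\psi_k=a(1-\gamma){\bf 1}_{I_k},\qquad
\chi_k=\psi_k-\Big(\frac h{\pi M}\Big)^2\psi_k''
=a\big(1-(1+4K^2/M^2)\gamma\big){\bf 1}_{I_k}.
\]
The $I_k$ do not overlap, so the $T_k$ are independent by \eqref{EqSpsi} and
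the $\chi_k$ are orthogonal. Moreover,
\[
\norm{\psi_k}_{L^2}^2=1,\qquad
\norm{\chi_k}_{L^2}^2=\tfrac23\big(1+\tfrac12(1+4K^2/M^2)^2\big)\le9 .
\]
Let $a_{jk}=\scapro{\psi_k}{\Phi_j}_{L^2}$. Both $\psi_k$ and $\psi_k'$ vanish
at the ends of $I_k$, so two partial integrations give
$\scapro{\chi_k}{\Phi_j}_{L^2}=(1+j^2/M^2)a_{jk}$. In particular
$\sum_jj^4a_{jk}^2<\infty$, and therefore $\sum_jj\abs{a_{jk}}<\infty$. Thus
$\psi_k=\sum_ja_{jk}\Phi_j$ in $C^1(I_{t,h})$, and $T_k=\sum_ja_{jk}S_j$ by
\eqref{EqSpsi}.

For $v\in\R^d$ define the random function
$F_v=\sum_j(1+j^2/M^2)^{-1}\scapro{S_j}{v}\Phi_j$. By Parseval's identity,
\[
\norm{F_v}_{L^2}^2=c_w^{-1}M\scapro{\Ch v}{v},\qquad
\scapro{F_v}{\chi_k}_{L^2}=\sum_ja_{jk}\scapro{S_j}{v}=\scapro{T_k}{v}.
\]
Bessel's inequality for the $\chi_k$ and $c_w\ge1$ now give
$\sum_k\scapro{T_k}{v}^2\le9\norm{F_v}_{L^2}^2\le9M\scapro{\Ch v}{v}$.
\end{proof}

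\begin{proof}[Proof of Theorem~\ref{ThmPower}]
Apply Lemma~\ref{LemBump} with $K=m(r+1)$, so that $K\le M\le2K$. Split
$\{1,\dots,K\}$ into $m$ groups $G_1,\dots,G_m$ of size $r+1$. Let $D_k$ be the
distance of $T_k$ from the span of the other $r$ vectors in its group, and put
$\Delta_i=\min_{k\in G_i}D_k^2$. The $\Delta_i$ are independent.

A unit vector $c\in\R^{G_i}$ has a coordinate with $c_k^2\ge1/(r+1)$, and
$\norm{\sum_{l\in G_i}c_lT_l}\ge\abs{c_k}D_k$. Hence
\[
\lambda_{r+1}\Big(\sum_{k\in G_i}T_k^{\otimes2}\Big)
=\min_{\norm{c}=1}\Big\lVert\sum_{k\in G_i}c_kT_k\Big\rVert^2
\ge\frac{\Delta_i}{r+1}.
\]
Since $\trace_{>r}$ is monotone and superadditive, Lemma~\ref{LemBump} yields
\begin{equation}\label{EqDelta}
(d-r)\lambda_{r+1}(\Ch)\ge\trace_{>r}(\Ch)
\ge\frac1{18m(r+1)^2}\sum_{i=1}^m\Delta_i .
\end{equation}

Now fix $k$ and condition on the other $r$ vectors in its group. Then
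$D_k=\norm{QT_k}$ for a fixed orthogonal projection $Q$ of rank at least $d-r$,
and $QT_k$ is a centred Gaussian vector. By \eqref{EqSpsi} and \eqref{EqFan},
the eigenvalues $\mu_l$ of its covariance matrix satisfy
\[
\sum_l\mu_l\ge\int_{I_{t,h}}\psi_k(s)^2\trace(Q\Sigma(s))\,ds\ge\ul_{r+1}.
\]
For $y>0$ the conditional expectation of $e^{-D_k^2/(2y)}$ is therefore
$\prod_l(1+\mu_l/y)^{-1/2}\le(y/\ul_{r+1})^{1/2}$. Summing over a group gives
\[
\E\big[e^{-\Delta_i/(2y)}\big]\le(r+1)(y/\ul_{r+1})^{1/2}.
\]
Take $y=18(d-r)(r+1)^2\kappa$. By \eqref{EqDelta}, Markov's inequality and
independence,
\[
\PP_\Sigma(\phi_\kappa=0)\le\PP_\Sigma\Big(\sum_{i=1}^m\Delta_i\le my\Big)
\le e^{m/2}\prod_{i=1}^m\E\big[e^{-\Delta_i/(2y)}\big]
\le\Big(\frac{e(r+1)^2y}{\ul_{r+1}}\Big)^{m/2}.
\]
Since $18e<49$, this is the assertion.
\end{proof}

\subsection{Proof of the minimax lower bound}\label{AppLB}

\begin{proof}[Proof of Theorem~\ref{ThmLB}]
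Put $\ell=h_n^*$ and $\mu=\ul_r\vee L\ell^\beta$. By \eqref{Eqhn},
\[
\sqrt{\mu v_n}=L\ell^\beta,\qquad v_n\le L\ell^\beta\le\mu,\qquad
n\ell^2v_n=1 .
\]
Let $f(s)=(1-\abs{s-t}/(2\ell))_+$ and $U_i(s)=\sqrt{v_n}\int_0^sf\,dB_i$ for
$i=1,2$. For $\abs{\xi}\le1/2$ and $\tau\in\{0,\delta\}$ consider the process
\[
X-X(0)=\big(\sqrt\mu B_1,\ \xi U_1+\tau U_2,\
\sqrt\mu B_3,\dots,\sqrt\mu B_{r+1},\ 0,\dots,0\big)^\top .
\]
The law of $Y$ depends only on the spot covariance matrix, which here is
\[
\Sigma_{\xi,\tau}=
\begin{pmatrix}\mu&\xi L\ell^\beta f\\
\xi L\ell^\beta f&(\xi^2+\tau^2)v_nf^2\end{pmatrix}
\oplus\mu I_{r-1}\oplus0_{d-r-1}.
\]

We first check the hypotheses. Both $f$ and $f^2$ take values in $[0,1]$ and
are $\ell^{-1}$-Lipschitz, so their increments are at most
$(\abs{s-u}/\ell)^\beta$. Since
$\abs{\xi}L\ell^\beta+(\xi^2+\tau^2)v_n\le L\ell^\beta$, we obtain
$\Sigma_{\xi,\tau}\in C^\beta([0,1],L)$. The $2\times2$ block has determinant
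$\tau^2\mu v_nf^2$ and trace in $[\mu,3\mu/2]$. For $\tau=0$ it has rank one,
with non-zero eigenvalue at least $\mu$, so $\Sigma_{\xi,0}\in\HH_0([0,1])$.
For $\tau=\delta$ its smaller eigenvalue is at least the determinant divided by
the trace. As $f\ge1/2$ on $I_{t,h}$, this gives
$\Sigma_{\xi,\delta}\in\HH_1(I_{t,h},\delta^2v_n/6)$.

Let $\bar\PP_\tau$ be the law of $Y$ when $\xi$ is drawn uniformly from
$[-1/2,1/2]$. The sum of the two maximal error probabilities is at least
$1-\TV(\bar\PP_0,\bar\PP_\delta)$, where $\TV$ is the total variation distance.
It remains to bound this distance.

Condition on $X(0)$ and $B$. Then $Y_2$ is independent of the other
coordinates, whose law does not depend on $(\xi,\tau)$. Let $\QQ_g$ be the
conditional law of $Y_2$ when $X_2=X_2(0)+g$. The Kullback--Leibler divergence
between $\QQ_g$ and $\QQ_{\tilde g}$ is $n\norm{g-\tilde g}_{L^2}^2/(2\eta^2)$,
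so Pinsker's inequality gives
$\TV(\QQ_g,\QQ_{\tilde g})\le\sqrt n\,\norm{g-\tilde g}_{L^2}/(2\eta)$. Write
\[
\xi U_1+\delta U_2=(\xi+\delta\rho)U_1+\delta\tilde U,\qquad
\rho=\frac{U_2(1)}{U_1(1)},\qquad\tilde U=U_2-\rho U_1 .
\]
We first drop $\delta\tilde U$ and then undo the shift of the uniform variable
$\xi$ by $\delta\rho$. This gives
\begin{equation}\label{EqTV}
\TV\Big(\int_{-1/2}^{1/2}\QQ_{\xi U_1+\delta U_2}\,d\xi,\
\int_{-1/2}^{1/2}\QQ_{\xi U_1}\,d\xi\Big)
\le\frac{\delta\sqrt n}{2\eta}\norm{\tilde U}_{L^2}+\delta\abs{\rho}.
\end{equation}

The $U_i$ vanish to the left of the window $E=[t-2\ell,t+2\ell]\cap[0,1]$ and
are constant to the right of it. By the choice of $\rho$, the function
$\tilde U$ therefore vanishes outside $E$. Moreover,
$\E[\norm{U_i}_{L^2(E)}^2]\le(4\ell)^2v_n=16/n$. The ratio $\rho$ is standard
Cauchy, so $\PP(\abs{\rho}>\delta^{-1/2})\le\sqrt\delta$. On the complementary
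event the right-hand side of \eqref{EqTV} is at most
\[
\sqrt\delta\,\Big(\frac{\sqrt n}{2\eta}
\big(\norm{U_1}_{L^2(E)}+\norm{U_2}_{L^2(E)}\big)+1\Big),
\]
which has mean at most $(4/\eta+1)\sqrt\delta$. Averaging over $X(0)$ and $B$
gives $\TV(\bar\PP_0,\bar\PP_\delta)\le(2+4/\eta)\sqrt\delta$.
\end{proof}

\end{document}
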